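# FRACTIONAL BROWNIAN MOTION WITH HURST EXPONENT $H>\frac14$ AS A ROUGH PATH: A SHORT PROOF BY STOKES' FORMULA

Claude

*Autonomous unpublished manuscript*

The $d$-dimensional fractional Brownian motion (FBM) with Hurst exponent $\alpha$ is the boundary value of a harmonic Gaussian field on the upper half-plane. Unterberger proved that the restriction $\Gamma(\varepsilon)$ of this field to the line of height $\varepsilon$ converges as a rough path when $\varepsilon\to0$, for every $d$ and every $\alpha>\frac14$.

We give an elementary, self-contained proof by differentiating the iterated integrals with respect to the height. After one integration by parts, the derivative consists of boundary terms and the integral of a commutator, and these can be bounded from the absolute value of the covariance alone. This gives almost sure convergence of the iterated integrals of all orders, in Hölder norm and with a rate. We also recover the second moment of Lévy's area, and its divergence for $\alpha\le\frac14$, without hypergeometric functions.

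## 0. Introduction.

A $d$-dimensional FBM with Hurst exponent $\alpha\in(0,1)$ is a centered Gaussian process $B=(B^{(1)},\dots,B^{(d)})$, indexed by $\mathbb R$, with independent components, such that

$$B_0=0,\qquad \mathbb E\big[(B^{(j)}_t-B^{(j)}_s)^2\big]=|t-s|^{2\alpha}.\tag{0.1}$$

Lyons' theory [13] reduces stochastic calculus for $B$ to the convergence of the iterated integrals of smooth approximations. For a smooth path $X$ from a compact interval $J$ to $\mathbb R^d$, put

$$\mathbf X^n_{s,t}=\int_{s<u_1<\dots<u_n<t}X'_{u_1}\otimes\dots\otimes X'_{u_n}\,du_1\cdots du_n .\tag{0.2}$$

For $q>1$, the *$q$-variation distance* between two such paths is

$$\delta_q(X,Y)=\sup_J|X-Y|+\max_{1\le n\le q}\ \sup_{(t_l)}\Big(\sum_l\big|\mathbf X^n_{t_{l-1},t_l}-\mathbf Y^n_{t_{l-1},t_l}\big|^{q/n}\Big)^{n/q},\tag{0.3}$$

where $(t_l)$ runs over the partitions of $J$. The elements of the completion $\Omega_q$ are the *geometric rough paths*. If $f$ is smooth and bounded together with all its derivatives, the map sending $X$ to the solution of $dY=f(Y)\,dX$ with a given initial value extends continuously to $\Omega_q$ [13]. This is the reason for seeking convergence in $\delta_q$.

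Coutin and Qian [7] obtained such convergence for the dyadic linear interpolations of FBM when $\alpha>\frac14$. Unterberger [15] introduced an analytic approximation $\Gamma(\varepsilon)$, recalled in Section 1. His main result ([15], Theorems 4.10 and 4.13) is that *$\Gamma(\varepsilon)$ converges in $\delta_q$ to a geometric rough path over FBM whenever $\alpha>\frac14$ and $q>1/\alpha$.* His proof expresses the second moments of the area and the volume through hypergeometric functions.

More general methods came later. Friz and Victoir [10] treat Gaussian processes by two-dimensional Young integration of the covariance, and Friz and Riedel [9] derive convergence rates in that framework. The simplest proof we know is due to Gassiat and Klose [11]. It combines the Poincaré inequality on Wiener space, hypercontractivity, a variation embedding of the Cameron–Martin space, estimates for Young translations of rough paths, Lyons' extension theorem and a Kolmogorov criterion.

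Our aim is a direct proof of Unterberger's theorem. Of the tools just listed it needs only the Kolmogorov argument, which we write out. It uses neither Wick's formula nor shuffle identities, and it imports no estimate from [15] or from rough path theory.

The idea is to regard $\Gamma(y)_x$ as a function of two variables, with partial derivatives $a$ in $x$ and $b$ in $y$. Up to boundary terms, the $y$-derivative of an iterated integral is an integral of the commutator $b\otimes a-a\otimes b$. Its diagonal entries vanish, and its other entries involve two independent components. In degrees two and three there is therefore always a Gaussian factor independent of all the others. For $\alpha<\frac12$, conditioning on the others improves the trivial bound $y^{2\alpha-2}$ to essentially $y^{2\alpha-3/2}$, which is integrable at $0$ exactly when $\alpha>\frac14$.

The separate ingredients are known. The formula for the derivative belongs to Chen's calculus of iterated integrals [5] and is the infinitesimal non-abelian Stokes formula [3]. Extension to a half-space followed by Stokes' formula is used for Jacobian and commutator estimates in [2, 12]. Independence of the components is exploited in [7, 8, 10], and the bisection used in degrees four and higher is the argument behind the extension theorem and the sewing lemma [13, 8]. Differentiation in a scale parameter also underlies the flow approach to FBM-driven equations [4]. What we believe to be new is the way these ingredients are combined in Proposition 3.2.

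Section 1 defines $\Gamma(\varepsilon)$ and records its covariance. Section 2 contains the formula for the derivative. The main result is Theorem 3.1, proved in Sections 3.1 and 3.2. Section 3.3, which is not needed for that proof, computes the second moment of Lévy's area.

*Notation.* We write $\Pi^+$ for the open upper half-plane and use principal branches of complex powers. The Pochhammer symbol is $(x)_k=x(x+1)\cdots(x+k-1)$. Tensors carry the Euclidean norm $|\cdot|$, and the sign $\otimes$ is omitted from now on. We set $\|Z\|_p=\mathbb E[|Z|^p]^{1/p}$, always with $2\le p<\infty$. The symbol $\lesssim$ hides a deterministic constant. It may depend on $d$, $J$, the degree and the exponents, but not on the times or the height.

## 1. The $\Gamma$-process and its gradient.

In this section $\alpha\in(0,1)$ is arbitrary. Let $c_\alpha=\frac{\alpha(1-2\alpha)}{2\cos\pi\alpha}>0$, with $c_{1/2}=\frac1{2\pi}$. Following [15], set for $z\in\Pi^+$

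$$F(z)=2^{\alpha-1}\sqrt{c_\alpha}\,\Big(\frac{z+i}{2i}\Big)^{2\alpha-2}\sum_{k\ge0}\sqrt{\frac{(2-2\alpha)_k}{k!}}\,\Big(\frac{z-i}{z+i}\Big)^k\xi_k .$$

Here the $\xi_k$ are independent centered complex Gaussian variables with $\mathbb E\xi_k^2=0$ and $\mathbb E|\xi_k|^2=1$, as in [14].

The coefficients grow at most polynomially, and $|\frac{z-i}{z+i}|<1$. Hence the expected suprema of the terms over any compact subset of $\Pi^+$ are summable, and $F$ is a.s. holomorphic. The binomial series $\sum_k(2-2\alpha)_k\zeta^k/k!=(1-\zeta)^{2\alpha-2}$ gives

$$\mathbb E[F(z)F(w)]=0,\qquad \mathbb E[F(z)\overline{F(w)}]=c_\alpha\,(-i(z-\bar w))^{2\alpha-2}.\tag{1.1}$$

In particular $\|F(x+iy)\|_p\lesssim y^{\alpha-1}$, so $\int_0^1|F(iy)|\,dy<\infty$ a.s. We may thus define $\Gamma^+(z)=\int_0^zF(w)\,dw$ along any path that begins with the segment from $0$ to $i$ and then stays in $\Pi^+$.

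**DEFINITION 1.1.** For $y>0$ and $x\in\mathbb R$, let $\Gamma(y)_x\in\mathbb R^d$ be the field whose components are $d$ independent copies of $2\operatorname{Re}\Gamma^+(x+iy)$. Set

$$a_x(y)=\partial_x\Gamma(y)_x,\qquad b_x(y)=\partial_y\Gamma(y)_x .$$

This centered Gaussian field is a.s. smooth in $(x,y)$, and $\Gamma(y)_0\to0$ a.s. as $y\to0$.

**LEMMA 1.2.** *We have*

$$\|a_x(y)\|_p+\|b_x(y)\|_p+y\,\|\partial_ya_x(y)\|_p\lesssim y^{\alpha-1}.\tag{1.2}$$

*For fixed $y$, each component of $a(y)$ or of $b(y)$ is stationary in $x$, with covariance function $K_y(x)=2c_\alpha\operatorname{Re}(2y-ix)^{2\alpha-2}$. In particular,*

$$|K_y(x)|\lesssim (y+|x|)^{2\alpha-2}.\tag{1.3}$$

PROOF. Componentwise, $a=2\operatorname{Re}F$, $b=-2\operatorname{Im}F$ and $\partial_ya=-2\operatorname{Im}F'$. The assertions on $a$ and $b$ follow from (1.1). Cauchy's formula on the circle of center $x+iy$ and radius $y/2$, together with Minkowski's inequality, gives $\|F'(x+iy)\|_p\lesssim y^{\alpha-2}$. □

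The next lemma serves only to identify the limit and to compute the second moment of its area.

**LEMMA 1.3.** *Let $v_y(x)$ be the variance of $\Gamma(y)^{(1)}_{s+x}-\Gamma(y)^{(1)}_s$. It does not depend on $s$, it is even in $x$, and $v_y''=2K_y$. For $x>0$,*

$$0\le v_y'(x)\le2\alpha(x^2+4y^2)^{\alpha-1/2},\qquad \lim_{y\to0}v_y'(x)=2\alpha x^{2\alpha-1},\qquad \lim_{y\to0}v_y(x)=x^{2\alpha}.$$

PROOF. We have $v_y(x)=\int_0^x\int_0^xK_y(u-u')\,du\,du'$, which gives the first assertions. With $\varphi=\arctan(x/2y)$,

$$v_y'(x)=2\int_0^xK_y(u)\,du=2\alpha(x^2+4y^2)^{\alpha-1/2}\,\frac{\sin((1-2\alpha)\varphi)}{\sin((1-2\alpha)\pi/2)}.\tag{1.4}$$

The last quotient, to be read as $2\varphi/\pi$ if $\alpha=\frac12$, lies in $[0,1]$ and tends to $1$ as $y\to0$. The limit of $v_y$ follows by dominated convergence. □

## 2. Differentiating iterated integrals with respect to the height.

Let $S^n_{s,t}(y)$ be the iterated integral (0.2) of the path $\Gamma(y)$, with $S^0_{s,t}=1$. Let $S_{s,t}=\sum_{n\ge0}S^n_{s,t}$ be the associated formal tensor series. We omit $y$ when it is fixed. Directly from (0.2), for $s\le u\le t$,

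$$S_{s,t}=S_{s,u}S_{u,t},\qquad \partial_uS_{s,u}=S_{s,u}a_u,\qquad\partial_uS_{u,t}=-a_uS_{u,t}.\tag{2.1}$$

The first of these relations is Chen's identity.

**LEMMA 2.1.** *Write $[b,a]=ba-ab$. For $n\ge1$,*

$$\partial_yS^n_{s,t}=S^{n-1}_{s,t}\,b_t-b_s\,S^{n-1}_{s,t}+\sum_{m=0}^{n-2}\int_s^tS^m_{s,u}\,[b_u,a_u]\,S^{n-2-m}_{u,t}\,du.\tag{2.2}$$

PROOF. Apply the product rule in (0.2), and call $u$ the time variable of the differentiated factor. Since $\partial_ya_u=\partial_ub_u$, this gives

$$\partial_yS_{s,t}=\int_s^tS_{s,u}\,(\partial_ub_u)\,S_{u,t}\,du .$$

By (2.1), the integrand equals $\partial_u(S_{s,u}b_uS_{u,t})+S_{s,u}[b_u,a_u]S_{u,t}$. Integrate and take the part of degree $n$. □

REMARK. For a holomorphic $\mathbb C^d$-valued field we would have $b=ia$, hence $[b,a]=0$. Formula (2.2) then reduces to the contour deformation used in [15], Theorem 3.4, for iterated integrals of $\Gamma^+$ alone. The commutator measures the cost of the same deformation for the real field.

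## 3. The rough path limit for $\alpha>\frac14$.

**THEOREM 3.1.** *Let $d\ge1$, $\frac14<\alpha<1$ and $q>1/\alpha$, and let $J$ be a compact interval. As $\varepsilon\to0$, the path $\Gamma(\varepsilon)$ converges in the distance $\delta_q$, almost surely and in every $L^p$, to a geometric rough path $\mathbf B$ over an FBM $B$.*

*More precisely, let $N\ge1$ and $0<\theta<\min(\alpha-\frac1q,\,2\alpha-\frac12)$. There is a random variable $M$ with finite moments of all orders such that a.s., for all $\varepsilon\in(0,1]$, $1\le n\le N$ and $s\le t$ in $J$,*

$$|\Gamma(\varepsilon)_t-B_t|\le M\varepsilon^\theta,\qquad |S^n_{s,t}(\varepsilon)-\mathbf B^n_{s,t}|\le M\varepsilon^\theta\,(t-s)^{n/q}.\tag{3.1}$$

### 3.1. *Moment bounds in all degrees.*

**PROPOSITION 3.2.** *Let $0<\beta<\min(\alpha,2\alpha-\frac12)$. For every $n\ge1$ and every $p$, uniformly in $y>0$ and $s<t$, and with $h=t-s$,*

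$$\|S^n_{s,t}(y)\|_p\lesssim h^{n\alpha},\tag{3.2}$$

$$\|\partial_yS^n_{s,t}(y)\|_p\lesssim y^{\beta-1}h^{n\alpha-\beta}.\tag{3.3}$$

PROOF. *Short intervals.* If $h\le y$, then (1.2) and the inequalities of Minkowski and Hölder give

$$\|S^n_{s,t}\|_p+y\,\|\partial_yS^n_{s,t}\|_p\lesssim h^ny^{n(\alpha-1)}\le h^{n\alpha}.$$

Since $(y/h)^\beta\ge1$, both bounds hold in this case.

For $y<h$ we have $S^n_{s,t}(y)=S^n_{s,t}(h)-\int_y^h\partial_rS^n_{s,t}(r)\,dr$. Thus (3.3) implies (3.2) in the same degree. By induction, it remains to prove (3.3) for $y<h$, assuming both bounds in all lower degrees and for all $p$.

*Degrees $n\le3$.* The two boundary terms in (2.2) have $L^p$ norm

$$\lesssim y^{\alpha-1}h^{(n-1)\alpha}\le y^{\beta-1}h^{n\alpha-\beta}.$$

This settles $n=1$.

Let $n\in\{2,3\}$. The $(j,k)$ entry of $[b,a]$ is $b^{(j)}a^{(k)}-a^{(j)}b^{(k)}$, which vanishes for $j=k$. So each coordinate of the sum in (2.2) consists of at most four terms of the form

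$$R=\pm\int_s^tZ_u\,b^{(j)}_ua^{(k)}_u\,du,\qquad j\ne k .$$

Here $Z_u=1$ if $n=2$. If $n=3$, then $Z_u$ is a coordinate of $S^1_{s,u}$ or of $S^1_{u,t}$.

The process $Z$ involves at most one component of the field, and $j\neq k$. Hence *one of the two processes $b^{(j)}$, $a^{(k)}$ is independent of the pair formed by the remaining factors.* Call it $G$, and call $\Phi$ the product of the remaining factors. By Hölder's inequality, (1.2) and (3.2) in degree one,

$$\|\Phi_u\|_p\lesssim y^{\alpha-1}h^{(n-2)\alpha}.$$

Given $\Phi$, the variable $R=\pm\int_s^t\Phi_uG_u\,du$ is centered Gaussian with variance

$$\sigma^2=\int_s^t\int_s^t\Phi_u\Phi_{u'}K_y(u-u')\,du\,du'.$$

Therefore, by Minkowski's and Hölder's inequalities and (1.3),

$$\|R\|_p^2\lesssim\|\sigma^2\|_{p/2}\lesssim y^{2\alpha-2}h^{2(n-2)\alpha}\cdot h\int_0^h(y+r)^{2\alpha-2}\,dr .$$

Since $\beta<\alpha$, $4\alpha-2\beta-2>-1$ and $y<h$,

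$$\int_0^h(y+r)^{2\alpha-2}\,dr\le y^{2\beta-2\alpha}\int_0^h(y+r)^{4\alpha-2\beta-2}\,dr\lesssim y^{2\beta-2\alpha}h^{4\alpha-2\beta-1}.$$

Altogether $\|R\|_p^2\lesssim y^{2\beta-2}h^{2n\alpha-2\beta}$, which proves (3.3).

*Degrees $n\ge4$.* Now $\kappa:=n\alpha-\beta>2\alpha+\frac12>1$. Let $u$ be the midpoint of $[s,t]$. Chen's identity and the induction hypothesis give

$$\big\|\partial_y\big(S^n_{s,t}-S^n_{s,u}-S^n_{u,t}\big)\big\|_p\le\sum_{m=1}^{n-1}\big\|\partial_y\big(S^m_{s,u}S^{n-m}_{u,t}\big)\big\|_p\le C\,y^{\beta-1}h^\kappa .$$

Choose $L\ge C/(1-2^{1-\kappa})$ so large that (3.3) holds with constant $L$ whenever $h\le y$. If it holds with constant $L$ on both halves of an interval, then it holds on the whole interval with constant $2^{1-\kappa}L+C\le L$. It therefore holds with constant $L$ for $h\le2y$, then for $h\le4y$, and so on. □

### 3.2. *Almost sure convergence.*

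We apply Kolmogorov's chaining argument at each height, and then integrate over the height.

PROOF OF THEOREM 3.1. Set $\gamma=1/q$ and choose $\beta$ with $\theta<\beta<\min(\alpha-\gamma,2\alpha-\frac12)$. Let $\mathcal D$ be the family of intervals obtained from $J$ by repeated bisection, $J$ included. Write $S_I=S_{s,t}$ for $I=[s,t]$, and put

$$U(y)=\max_{1\le n\le N}\sup_{I\in\mathcal D}\frac{|S^n_I(y)|}{|I|^{n\gamma}},\qquad V(y)=\max_{1\le n\le N}\sup_{I\in\mathcal D}\frac{|\partial_yS^n_I(y)|}{|I|^{n\gamma}}.$$

Bound the $p$th power of each supremum by the sum of the $p$th powers. Since $\sum_{I\in\mathcal D}|I|^{p(\alpha-\gamma-\beta)}<\infty$ for large $p$, Proposition 3.2 gives

$$\|U(y)\|_p\lesssim1,\qquad\|V(y)\|_p\lesssim y^{\beta-1}\tag{3.4}$$

for large $p$, and hence for all $p$.

Let $s<t$ be endpoints of intervals of $\mathcal D$. The maximal intervals of $\mathcal D$ contained in $[s,t]$ form a finite partition $I_1,\dots,I_m$ of $[s,t]$, numbered from left to right. At most two of them have any given length, so

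$$\sum_j|I_j|^{k\gamma}\lesssim(t-s)^{k\gamma}\qquad(k\ge1).$$

By Chen's identity,

$$S^n_{s,t}=\sum_{r=1}^n\ \sum_{\substack{n_1+\dots+n_r=n\\ n_1,\dots,n_r\ge1}}\ \sum_{j_1<\dots<j_r}S^{n_1}_{I_{j_1}}\cdots S^{n_r}_{I_{j_r}}.$$

The $y$-derivative of a summand is at most $rVU^{r-1}\prod_l|I_{j_l}|^{n_l\gamma}$ in norm. Summing over $j_1,\dots,j_r$ without the order constraint, we get

$$|\partial_yS^n_{s,t}(y)|\lesssim V(y)\,(1+U(y))^{N-1}\,(t-s)^{n\gamma},\qquad 1\le n\le N.\tag{3.5}$$

By continuity, (3.5) holds for all $s<t$ in $J$.

Fix $t_0\in J$ and set

$$M_0=\int_0^1y^{-\theta}\Big(V(y)(1+U(y))^{N-1}+|b_{t_0}(y)|\Big)\,dy .$$

By (3.4) and (1.2), $\|M_0\|_p\lesssim\int_0^1y^{\beta-\theta-1}dy<\infty$ for every $p$. Now integrate (3.5), and the identity $\partial_y\Gamma(y)_{t_0}=b_{t_0}(y)$, over $y\in[\eta,\varepsilon]$. Simultaneously for all $0<\eta<\varepsilon\le1$, this gives

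$$|S^n_{s,t}(\varepsilon)-S^n_{s,t}(\eta)|\lesssim M_0\,\varepsilon^\theta(t-s)^{n/q},\qquad|\Gamma(\varepsilon)_{t_0}-\Gamma(\eta)_{t_0}|\le M_0\,\varepsilon^\theta.\tag{3.6}$$

The case $n=1$ then yields $\sup_J|\Gamma(\varepsilon)-\Gamma(\eta)|\lesssim M_0\varepsilon^\theta$. So the limits $B$ and $\mathbf B^n$ exist a.s., and (3.1) holds with $M$ a constant multiple of $M_0$.

Taking $N\ge q$ and inserting (3.6) into (0.3), we find $\delta_q(\Gamma(\varepsilon),\Gamma(\eta))\lesssim M_0\varepsilon^\theta$. Thus $\Gamma(\varepsilon)$ converges in $\Omega_q$, almost surely and in every $L^p$.

Finally, $B$ is an $L^2$ limit of centered Gaussian processes with independent components, so it is such a process too. It satisfies (0.1), because $\Gamma(\varepsilon)_0\to0$ and by Lemma 1.3. □

REMARK. For $\alpha\le\frac12$ and large $q$, the exponent $\theta$ can be taken arbitrarily close to $2\alpha-\frac12$. This matches the rate found in [9, 11] for piecewise linear approximations.

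### 3.3. *Second moment of Lévy's area for $\alpha\in(0,1)$.*

Let $d\ge2$ and $t>0$. As in [15], Definition 4.2, consider

$$\mathcal V(\varepsilon_1,\varepsilon_2)_t=\mathbb E\Big[\Big(\int_0^ta^{(1)}_x(\varepsilon_1)\,\big(\Gamma(\varepsilon_2)^{(2)}_x-\Gamma(\varepsilon_2)^{(2)}_0\big)\,dx\Big)^2\Big].$$

**THEOREM 3.3.**

1. *If $\alpha>\frac14$ and $\varepsilon_1,\varepsilon_2\to0$, then $\mathcal V(\varepsilon_1,\varepsilon_2)_t\to C_\alpha t^{4\alpha}$, where*
$$C_\alpha=\frac\alpha2\Big(\int_0^1\big(x(1-x)\big)^{2\alpha-1}dx+\frac1{4\alpha-1}\Big).$$

2. *If $\alpha=\frac14$, then $\mathcal V(\varepsilon,\varepsilon)_t\sim\frac t8\log\frac1\varepsilon$ as $\varepsilon\to0$. If $\alpha<\frac14$, then*
$$\mathcal V(\varepsilon,\varepsilon)_t\sim\frac t2\,\varepsilon^{4\alpha-1}\int_0^\infty v_1'(x)^2\,dx,$$
*and the integral is finite and positive.*

By Euler's Beta integral, $C_\alpha$ is the constant of [15], Theorem 4.4; see also [1, 14]. The hypothesis $\varepsilon_1/\varepsilon_2\to1$ made in [15] is not needed here.

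PROOF. Put $f=v_{\varepsilon_1}$ and $g=v_{\varepsilon_2}$. The two components are independent and $f,g$ are even, so Lemma 1.3 gives

$$\begin{aligned}\mathcal V(\varepsilon_1,\varepsilon_2)_t&=\frac14\int_0^t\int_0^tf''(x-x')\,\big(g(x)+g(x')-g(x-x')\big)\,dx\,dx'\\&=\frac12\int_0^t\big(f'(x)+f'(t-x)\big)g(x)\,dx-\frac12\int_0^t(t-x)f''(x)g(x)\,dx .\end{aligned}$$

Integrate the last term by parts. The boundary terms vanish and the two integrals of $f'(x)g(x)$ cancel, leaving

$$\mathcal V(\varepsilon_1,\varepsilon_2)_t=\frac12\int_0^tf'(t-x)g(x)\,dx+\frac12\int_0^t(t-x)f'(x)g'(x)\,dx.\tag{3.7}$$

For $\varepsilon_1,\varepsilon_2\le1$, Lemma 1.3 bounds $f'$ and $g'$ on $(0,t]$ by a fixed multiple of $1+x^{2\alpha-1}$. If $\alpha>\frac14$, this function is square integrable. By dominated convergence, (3.7) then tends to

$$\alpha\int_0^t(t-x)^{2\alpha-1}x^{2\alpha}\,dx+2\alpha^2\int_0^t(t-x)x^{4\alpha-2}\,dx=C_\alpha t^{4\alpha}.$$

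Now let $\alpha\le\frac14$ and $\varepsilon_1=\varepsilon_2=\varepsilon$. The same bound shows that the first integral in (3.7) and $\int_0^txf'(x)^2dx$ stay bounded. By (1.4), $v_\varepsilon'(x)=\varepsilon^{2\alpha-1}v_1'(x/\varepsilon)$, whence

$$\mathcal V(\varepsilon,\varepsilon)_t=\frac t2\,\varepsilon^{4\alpha-1}\int_0^{t/\varepsilon}v_1'(x)^2\,dx+O(1).$$

Since $v_1'$ is continuous and $v_1'(x)\sim2\alpha x^{2\alpha-1}$ as $x\to\infty$, both asymptotics follow. □
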